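\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\cP{\mathcal P}
\newcommand{\rp}{\mathbin{\dot\times}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{The restricted product sets in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a subset of a non-trivial finite group $G$, not necessarily abelian, and let $p(G)$ be the smallest prime factor of $|G|$. We prove that the products of $k$ distinct elements of $A$ take at least
$$
\min\{p(G),\,k|A|-k^2+1\}
$$
values. Thus the Dias da Silva--Hamidoune theorem holds in every finite group. We also extend the Alon--Nathanson--Ruzsa theorem to finite nilpotent groups, and settle a conjecture of Jayasuriya, Reich and Wheeler on the inverse Erd\H os--Heilbronn problem in finite groups.
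\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite group, written multiplicatively, and let $p(G)$ be the smallest prime factor of $|G|$. By a theorem of Olson \cite{Ol84}, the Cauchy--Davenport inequality does not require commutativity: for non-empty $A_1,\ldots,A_k\subseteq G$,
\begin{equation}\label{CD}
|A_1\cdots A_k|\geq\min\{p(G),|A_1|+\cdots+|A_k|-k+1\}.
\end{equation}
The problem is harder when the factors must be distinct. Define
$$
A_1\rp\cdots\rp A_k:=\{a_1\cdots a_k:\,a_i\in A_i,\ a_i\neq a_j\text{ for }i\neq j\},
$$
and write $k^\wedge A$ for this set when every $A_i$ equals $A$. In an additive group we use $\dotplus$ in place of $\rp$.

For $G$ of prime order, Dias da Silva and Hamidoune \cite{DH94} showed that
\begin{equation}\label{main}
|k^\wedge A|\geq\min\{p(G),k|A|-k^2+1\}.
\end{equation}
The case $k=2$ had been conjectured by Erd\H os and Heilbronn. In the same groups, Alon, Nathanson and Ruzsa \cite{ANR96} obtained the stronger result
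\begin{equation}\label{ANR}
|A_1\rp\cdots\rp A_k|\geq\min\bigg\{p(G),\sum_{i=1}^k|A_i|-\binom{k+1}2+1\bigg\}
\end{equation}
for non-empty sets of pairwise distinct sizes.

For two factors, much is known in other groups. K\'arolyi \cite{Ka04} proved (\ref{main}) with $k=2$ for abelian groups. Balister and Wheeler \cite{BW09} then showed that
\begin{equation}\label{BW}
|A\rp B|\geq\min\{p(G),|A|+|B|-3\}
\end{equation}
for non-empty subsets of any finite group. Du and Pan \cite[Theorem 1.1]{DP17} improved this to
\begin{equation}\label{DP}
|A\rp B|\geq\min\{p(G),|A|+|B|-2\}
\end{equation}
when $G$ is nilpotent and $A\neq B$. For general $k$, the best result known to us is a later theorem of Du and Pan \cite{DP24}, which gives (\ref{main}) for finite abelian groups.

Our main aim is to remove the commutativity assumption.

\begin{theorem}\label{T1}
The inequality {\rm(\ref{main})} holds for every non-trivial finite group $G$, every $A\subseteq G$ and every $k\geq1$.
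\end{theorem}

The bound is attained by progressions in a subgroup of order $p(G)$. Finiteness cannot simply be dropped. If $p$ is an odd prime and the generator $t$ of $\Z$ acts on $\Z_p$ by $-1$, then the coset $A=\Z_pt$ in $\Z_p\rtimes\Z$ has $|2^\wedge A|=p-1$.

Part of the proof also applies to different sets.

\begin{theorem}\label{T2}
The inequality {\rm(\ref{ANR})} holds for every non-trivial finite nilpotent group $G$ and all non-empty $A_1,\ldots,A_k\subseteq G$ of pairwise distinct sizes.
\end{theorem}

Nilpotency cannot be omitted here. Jayasuriya, Reich and Wheeler \cite[Section 4]{JRW} found sets of sizes $5$ and $9$, in a group with $p(G)=23$, for which equality holds in (\ref{BW}). Following a suggestion of K\'arolyi, they conjectured that all extremal pairs with $|A|,|B|\geq3$ and $|A|+|B|-3<p(G)$ in a non-nilpotent group are progressions with common endpoints. They announced this for $|A|,|B|>10$ and $p(G)>(2|A|+2|B|)^{|A|+|B|}$.

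The case $A=B$ is understood. Suppose that $|2^\wedge A|=2|A|-3<p(G)$. Then the elements of $A$ commute \cite[Theorem 1.2]{DP17}. If moreover $|A|\geq5$, then $A$ is a progression, by K\'arolyi's inverse theorem for abelian groups \cite{Ka05}. We determine all extremal pairs.

\begin{theorem}\label{T3}
Let $A,B$ be subsets of a finite group $G$ with $m=|A|\geq3$, $n=|B|\geq3$ and $m+n-3<p(G)$. Then $|A\rp B|=m+n-3$ if and only if one of the following holds.

{\rm(i)} For some $a,d\in G$ with $ad^{m-1}=d^{n-1}a$,
$$
A=\{a,ad,\ldots,ad^{m-1}\},\qquad B=\{a,da,\ldots,d^{n-1}a\}.
$$

{\rm(ii)} $A=B$, the elements of $A$ commute, and either $m=3$, or $m=4$ and $A$ has the form $\{a,ad,b,bd\}$.
\end{theorem}

So the conjecture is true as stated whenever $A\neq B$ or $|A|\geq5$. It only has to be amended by the small pairs (ii), which occur already in $\Z_p$.

The proof of Theorem \ref{T1} builds on the key idea of \cite{DP24}. One splits $A$ along cosets, takes as nearly as possible the same number of factors from each coset, and compensates for the rounding error by counting further cosets. In a non-abelian group, the induction hypothesis applies only if the factors from each coset stand next to each other. We shall see that permuting these blocks produces enough cosets when the relevant quotient is non-commutative. When it is commutative, a Nullstellensatz with multiplicities takes over.

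\section{The proof of Theorem \ref{T1}}

From now on $p=p(G)$. We use the following form of Alon's Nullstellensatz \cite{Al99}, due to K\'os and R\'onyai \cite{KR12}. Let $S_1,\ldots,S_k$ be non-empty finite multisets in a field $F$. Let $n_i(c)$ be the multiplicity of $c$ in $S_i$, put $f_i=\prod_{c\in S_i}(x_i-c)$, and let $P\in F[x_1,\ldots,x_k]$.

\smallskip
(N1) $P$ lies in the ideal $(f_1,\ldots,f_k)$ if and only if, for each $c\in\prod S_i$, its expansion at $c$ contains no term $\prod(x_i-c_i)^{d_i}$ with $d_i<n_i(c_i)$ for all $i$. In that case $P=\sum f_iP_i$ with $\deg P_i\leq\deg P-|S_i|$.

(N2) Consequently, if $P\in(f_1,\ldots,f_k)$, $\deg P\leq\sum d_i$ and $d_i<|S_i|$ for all $i$, then the coefficient $[x^d]P$ of $\prod x_i^{d_i}$ is zero.

\smallskip
The first lemma is essentially \cite[Theorem 3.2]{BW09}.

\begin{lemma}\label{Lfield}
Suppose that $|G|$ is odd and that $t\in G$ normalizes a subgroup $H\neq\{1\}$. Then there are a finite field $F$ of characteristic $q\geq p$, an element $\gamma\in F^*$ of order dividing $|G|$, and a surjective homomorphism $\chi:H\to(F,+)$ such that $\chi(tht^{-1})=\gamma\chi(h)$ for all $h\in H$.
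\end{lemma}

\begin{proof}
By the Feit--Thompson theorem \cite{FT63}, $[H,H]\neq H$. Let $K$ be maximal among the proper subgroups of $H$ that contain $[H,H]$ and are normalized by $t$. With $X$ acting as conjugation by $t$, the group $H/K$ is a simple $\Z[X]$-module. Hence it is isomorphic to a finite field $\Z[X]/\mathfrak m$, and we take for $\gamma$ the class of $X$.
\end{proof}

In this situation, every power of $\gamma$ other than $1$ has odd order at least $p$. The \emph{label} of a product $w$ of $k$ elements of $Ht$ is $\phi(w)=\chi(wt^{-k})$. Thus
\begin{equation}\label{label}
\phi(a_1\cdots a_k)=\phi(a_1)+\gamma\phi(a_2)+\cdots+\gamma^{k-1}\phi(a_k)
\end{equation}
for $a_1,\ldots,a_k\in Ht$. The elements of $Ht$ with a given label form a coset $Kt'$, where $K=\ker\chi$ and $t'$ normalizes $K$.

The next lemma will handle $\gamma=1$. For a partition $\cP$ of $\{1,\ldots,k\}$, let $\Delta_{\cP}=\prod(x_j-x_i)$, taken over the pairs $i<j$ lying in a common block. Call a vector $d$ of non-negative integers \emph{$\cP$-admissible} if its entries are distinct within each block, and put
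$$
e_{\cP}(d)=d_1+\cdots+d_k-\deg\Delta_{\cP}\geq0.
$$
For $c\in F^k$, let $\cP_c$ be obtained by splitting each block of $\cP$ according to the values $c_i$.

\begin{lemma}\label{Lmult}
Let $S_1,\ldots,S_k$ be multisets in a finite field $F$ of characteristic $q$, and let $d$ be $\cP$-admissible with $d_i<|S_i|$ for all $i$. Suppose that non-negative integers $W(z)$, $z\in F$, satisfy
$$
\sum_zW(z)\leq\min\{q-1,e_{\cP}(d)\}.
$$
Then there exist $c\in\prod S_i$ and a $\cP_c$-admissible vector $d'$ such that $d'_i<n_i(c_i)$ for all $i$ and
$$
e_{\cP_c}(d')\geq W(c_1+\cdots+c_k).
$$
\end{lemma}

\begin{proof}
Put $N=\sum W(z)$. As long as $e_{\cP}(d)>0$, some entry of $d$ can be lowered by $1$ without losing admissibility. So we may assume that $e_{\cP}(d)=N$. Let
$$
P=\Delta_{\cP}\prod_{z\in F}(x_1+\cdots+x_k-z)^{W(z)}.
$$
Then $\deg P=\sum d_i$. Expanding the Vandermonde determinants shows that $[x^d]P$ is the image in $F$ of the integer $N!\,\Delta_{\cP}(d)/\prod d_i!$. By the hook length formula \cite{FRT54}, applied to each block, $\prod d_i!/|\Delta_{\cP}(d)|$ is a product of hook lengths, none of which exceeds $N$. Since $N<q$, we get $[x^d]P\neq0$.

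By (N1) and (N2), the expansion of $P$ at some $c\in\prod S_i$ contains a term $\prod y_i^{d'_i}$ with $d'_i<n_i(c_i)$, where $y_i=x_i-c_i$. If $i\neq j$ lie in one block of $\cP_c$, then $P$ is $y_j-y_i$ times a polynomial symmetric in $y_i,y_j$. Hence $d'_i\neq d'_j$. Finally, $P$ vanishes at $c$ to order at least $\deg\Delta_{\cP_c}+W(\sum c_i)$, which is therefore a lower bound for $\sum d'_i$.
\end{proof}

For $\gamma\neq1$ we need two ways of producing labels. The first is a special case of a conjecture of Sun. Sun and Zhao \cite{SZ12} proved that conjecture in characteristic at least $k(3k-5)/2$, but we also need smaller characteristics. The second half of the proof uses their device of varying two exponents with a fixed sum.

\begin{lemma}\label{Llin}
Let $F$ be a field of characteristic $q>k$, and let $\gamma_1,\ldots,\gamma_k\in F^*$ satisfy $\gamma_i\neq\pm\gamma_j$ for $i\neq j$. If $S\subseteq F$ and $|S|=k+r$ with $r\geq0$, then
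$$
|\{\gamma_1c_1+\cdots+\gamma_kc_k:\,c_1,\ldots,c_k\in S\text{ distinct}\}|\geq\min\{q,kr+1\}.
$$
\end{lemma}

\begin{proof}
We may assume that $k\geq2$ and $r\geq1$. Put $N=\min\{q-1,kr\}$, and let $l\leq k$ be maximal with $\binom{l-1}2\leq N$. Fix the values of $c_{l+1},\ldots,c_k$ and delete them from $S$. It suffices to show that $L=\gamma_1x_1+\cdots+\gamma_lx_l$ takes more than $N$ values at distinct elements of the remaining set, whose size is $s=l+r$.

Put $M=N+\binom l2$, $u_i=\gamma_i^{-1}$ and $(x)_j=x(x-1)\cdots(x-j+1)$. Let $V(x)=\prod_{i<j\leq l}(x_j-x_i)$. If $d_1+\cdots+d_l=M$, then
$$
\prod_id_i!\cdot[x^d]VL^N=N!\prod_i\gamma_i^{d_i}\cdot D(d),\qquad
D(d)=\det\big(u_i^j(d_i)_j\big)_{\substack{1\leq i\leq l\\0\leq j<l}}.
$$
If all the values of $L$ were roots of a monic polynomial $h$ of degree $N$, then $V\cdot h(L)$ would vanish on the whole grid. By (N2), it is thus enough to find $d\in[0,s-1]^l$ with sum $M$ and $D(d)\neq0$.

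Suppose first that $k\geq3$ and $M\leq(l-1)s$. Then $l\geq3$ and $q\geq5$. As $M\geq(l-1)^2$, we can write $M=(l-1)b+e$ with $0\leq e\leq l-1\leq b\leq s-1$. Consider the vector with one entry $e$ and all other entries $b$. Summing $D$ over the $l$ positions of $e$ gives
$$
V(u)\prod_{j=0}^{l-1}(b)_j\cdot\sum_{j=0}^{e}\frac{(e)_j}{(b)_j}
=V(u)\prod_{j=0}^{l-1}(b)_j\cdot\frac{b+1}{b+1-e}.
$$
Since $3\leq l\leq b+1$, we have $N\geq(l-1)(b-l/2)\geq2b-3$. Hence $b+1\leq\max\{N,4\}<q$, and the sum is non-zero.

In the remaining case, $k=2$ or $M>(l-1)s$. Here $l=k$, because $l<k$ would give $M<l(l-1)$. Take
$$
d=(s-1,\ldots,s-1,X,R-X),\qquad R=M-(k-2)(s-1).
$$
We have $R\geq1$ if $k=2$, and $R>s+k-2$ otherwise. Together with $N\leq k(s-k)$, this yields
$$
2k-3\leq R\leq2(s-1)-\binom k2\leq2(s-1)-(2k-3).
$$
So $d\in[0,s-1]^k$ for at least $2k-2$ consecutive integers $X$. If $k\geq3$, then $(k-1)s<M\leq k(s-k)+\binom k2$ gives $s>\binom{k+1}2\geq2k$, and hence $q>N>(k-1)(s-k/2)>s$. Thus, for every $k\geq2$, we obtain $2k-2$ distinct values of $X$ in $F$.

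Now $D(d)$ is a polynomial in $X$ of degree at most $2k-3$. Its coefficient of $X^{2k-3}$ is
$$
\pm(u_{k-1}u_k)^{k-2}(u_{k-1}+u_k)\prod_{i<j\leq k-2}(u_j-u_i)\prod_{j=0}^{k-3}(s-1)_j\neq0.
$$
Therefore one of these values of $X$ gives $D(d)\neq0$.
\end{proof}

For $c\in F$, let $g_c$ be the affine map $x\mapsto\gamma x+c$. By (\ref{label}), a product whose factors have labels $c_1,\ldots,c_k$ has label $g_{c_1}\cdots g_{c_k}(0)$. For fixed $k$ these compositions have the same slope, so distinct compositions give distinct labels.

\begin{lemma}\label{Lperm}
In the situation of Lemma \ref{Lfield}, suppose that $\gamma\neq1$. Let $c_1,\ldots,c_s\in F$ be distinct, and let $m_1,\ldots,m_s\geq1$ have sum less than $p$. Then composing $g_{c_1}^{m_1},\ldots,g_{c_s}^{m_s}$ in all possible orders gives at least $s$ distinct maps.
\end{lemma}

\begin{proof}
Put $h_i=g_{c_i}^{m_i}$, and let $X_i$ be the set of compositions of $h_1,\ldots,h_i$ in all orders. The maps in $X_i$ have a common slope, different from $1$, so each is determined by its unique fixed point. The unique fixed point of $h_i$ is $c_i/(1-\gamma)$. In particular $h_1h_2\neq h_2h_1$, and $|X_2|=2$.

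Suppose that $2\leq i<s$ and $|X_i|\geq i$, but $|X_{i+1}|\leq i$. Since $X_{i+1}$ contains $h_{i+1}X_i$ and $X_ih_{i+1}$, we get $|X_i|=i$ and $h_{i+1}X_ih_{i+1}^{-1}=X_i$. So $h_{i+1}$ permutes the $i$ fixed points of the maps in $X_i$. But apart from its own fixed point, all orbits of $h_{i+1}$ have length at least $p>i$. This is a contradiction.
\end{proof}

We now prove Theorem \ref{T1}. By induction on $|H|$, we show that (\ref{main}) holds for all $k$ whenever $A\subseteq Ht$ and $t$ normalizes the subgroup $H$. The theorem is the case $H=G$.

Put $r=|A|-k$. There is nothing to prove if $k=1$ or $r\leq0$, and this covers $|H|=1$. If $k\geq p$ and $r\geq1$, fix the first $k-p+1$ factors. This reduces us to $k=p-1$ with the same $r$, where the right side of (\ref{main}) already equals $p$. So we assume that $2\leq k<p$ and $r\geq1$. Then $|G|$ is odd and Lemma \ref{Lfield} applies. Suppose, for a contradiction, that
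\begin{equation}\label{contra}
|k^\wedge A|\leq\min\{p-1,kr\}.
\end{equation}

Let $c_1,\ldots,c_s$ be the labels occurring in $A$, and put $A_i=\{a\in A:\phi(a)=c_i\}$ and $n_i=|A_i|$. We number them so that $n_1\geq\cdots\geq n_s$. Let $W(z)$ be the number of elements of $k^\wedge A$ with label $z$.

Choose integers $0\leq m_i\leq n_i$ with sum $k$, and multiply the sets $m_i^\wedge A_i$ with $m_i>0$ in any fixed order. The result is a subset of $k^\wedge A$ whose elements all have the same label $z$. The induction hypothesis applies to each $A_i$. So (\ref{CD}) and $W(z)<p$ give
\begin{equation}\label{fibre}
W(z)\geq1+\sum_{i=1}^sm_i(n_i-m_i).
\end{equation}

We begin with the case $\gamma=1$. Apply Lemma \ref{Lmult} with the one-block partition $\cP$, with every $S_i$ equal to the multiset of labels of $A$, and with $d=(r,r+1,\ldots,r+k-1)$. Here $e_{\cP}(d)=kr$, so the hypothesis is met by (\ref{contra}). We obtain a point $c$ and a vector $d'$. Let $m_i$ be the number of coordinates of $c$ equal to $c_i$. The corresponding entries of $d'$ are distinct and less than $n_i$. Hence $m_i\leq n_i$ and
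$$
W\bigg(\sum_im_ic_i\bigg)\leq e_{\cP_c}(d')\leq\sum_im_i(n_i-m_i),
$$
contrary to (\ref{fibre}).

\medskip
From now on $\gamma\neq1$. Its order is odd and exceeds $k$, so Lemma \ref{Llin} applies to $1,\gamma,\ldots,\gamma^{k-1}$ and to each initial part of this list. Fewer than $p\leq q$ labels occur in $k^\wedge A$, so the term $q$ in that lemma may be ignored.

Suppose that $s\geq k+1$. For $k\leq j\leq s$, let $Z_j$ be the set of labels of products of $k$ elements taken from $k$ different sets among $A_1,\ldots,A_j$. Lemma \ref{Lperm} gives $|Z_k|\geq k$, and Lemma \ref{Llin} gives $|Z_j|\geq k(j-k)+1$. Hence we can select distinct labels as follows: $k$ in $Z_k$, one more in $Z_{k+1}$, and $k$ more in each $Z_j$ with $j\geq k+2$. Applying (\ref{fibre}) to them, we obtain
\begin{align*}
|k^\wedge A|&\geq k\bigg(1+\sum_{i=1}^k(n_i-1)\bigg)+\big(1+k(n_{k+1}-1)\big)+k\sum_{j=k+2}^sn_j\\
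&=k|A|-k^2+1,
\end{align*}
which contradicts (\ref{contra}).

\medskip
Finally suppose that $s\leq k$. Here we choose balanced multiplicities, following \cite{DP24}. Let $h\geq1$ be maximal with $\sum_i\min\{n_i,h\}\leq k$, and put
$$
u=k-\sum_{i=1}^s\min\{n_i,h\},\qquad v=|\{i:\,n_i>h\}|-u.
$$
Then $u\geq0$ and $v\geq1$. Define
$$
m_i=\begin{cases}h+1,&\text{if }i\leq u,\\ \min\{n_i,h\},&\text{if }i>u,\end{cases}
\qquad r_i=n_i-m_i.
$$
Thus $1\leq m_i\leq n_i$, $\sum m_i=k$ and $\sum r_i=r$. For $i<j$ we have $m_i\geq m_j$. We also have $r_i\geq r_j$, except possibly when $i\leq u<j\leq u+v$. For these $uv$ pairs, $m_i-m_j=1$ and $r_i-r_j\geq-1$. Therefore
\begin{equation}\label{cheb}
s\sum_{i=1}^sm_ir_i=kr+\sum_{i<j}(m_i-m_j)(r_i-r_j)\geq kr-uv.
\end{equation}
By Lemma \ref{Lperm} and (\ref{fibre}), at least $s$ labels $z$ satisfy $W(z)-1\geq\sum m_ir_i$.

To recover the loss $uv$, fix $\min\{n_i,h\}$ elements of each $A_i$, and one spare element of each of $A_1,\ldots,A_{u+v}$. Multiply $u$ distinct spare elements, and follow them by the $k-u$ fixed elements in a fixed order. By (\ref{label}) and Lemma \ref{Llin}, these products have at least $uv+1$ distinct labels. (For $u=0$ this is trivial.) Together with (\ref{cheb}), this gives
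$$
|k^\wedge A|=|\{z:W(z)>0\}|+\sum_{W(z)>0}(W(z)-1)\geq(uv+1)+(kr-uv).
$$
This again contradicts (\ref{contra}), and the proof is complete. \qed

\section{The proof of Theorem \ref{T2}}

Fix a central series $\{1\}=H_0<H_1<\cdots<H_l=G$ whose factors have prime order. We prove the following assertion by induction on $\nu$.

\smallskip
{\it Suppose that each $A_i$ lies in a single coset of $H_\nu$, and let $\cP$ group the indices according to these cosets. If $d$ is $\cP$-admissible and $d_i<|A_i|$ for all $i$, then}
$$
|A_1\rp\cdots\rp A_k|\geq\min\{p,e_{\cP}(d)+1\}.
$$

\smallskip\noindent
The theorem is the case $\nu=l$, $d_i=|A_i|-1$.

If $\nu=0$, then each $A_i$ is a singleton and $d=0$. Admissibility means that these singletons are distinct, so the assertion holds.

Let $\nu\geq1$, and let $\chi:H_\nu\to\F_q$ be a homomorphism with kernel $H_{\nu-1}$, where $q=[H_\nu:H_{\nu-1}]\geq p$. Choose $t_i$ with $A_i\subseteq H_\nu t_i$, using the same representative for equal cosets. Give $a\in A_i$ the label $\chi(at_i^{-1})$, and give $w\in H_\nu t_1\cdots t_k$ the label $\chi(w(t_1\cdots t_k)^{-1})$. Since $H_\nu/H_{\nu-1}$ is central in $G/H_{\nu-1}$, the label of $a_1\cdots a_k$ is the sum of the labels of its factors.

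Let $W(z)$ count the elements of $A_1\rp\cdots\rp A_k$ with label $z$. If the assertion fails, then Lemma \ref{Lmult} applies to the multisets of labels of the $A_i$, and supplies $c$ and $d'$. Let $A_i'$ consist of the elements of $A_i$ with label $c_i$. Each $A'_i$ lies in a coset of $H_{\nu-1}$, the associated partition is $\cP_c$, and $d'_i<|A'_i|$. With $z=\sum c_i$, the induction hypothesis gives
$$
W(z)\geq|A'_1\rp\cdots\rp A'_k|\geq\min\{p,e_{\cP_c}(d')+1\}>W(z),
$$
which is absurd. \qed

\section{The proof of Theorem \ref{T3}}

Put $N=m+n-3$. For $a+b\geq1$, let
$$
E(a,b)=[x^ay^b](x-\lambda y)(x+y)^{a+b-1}=\frac{(a+b-1)!}{a!\,b!}(a-\lambda b).
$$
We first prove an inverse theorem for polynomials, in which repeated roots are allowed. Recovering a set from the coefficients in the Nullstellensatz is an idea of K\'arolyi \cite{Ka05,Ka09}, who treated $\lambda=1$.

\begin{lemma}\label{Linv}
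Let $m,n\geq3$ be distinct, let $F$ be an algebraically closed field of characteristic $q>2N$, and put $\lambda=(m-1)/(n-1)\in F$. Suppose that $f,g,h\in F[X]$ are monic of degrees $m,n,N$, and that
\begin{equation}\label{ideal}
(x-\lambda y)h(x+y)\in(f(x),g(y)).
\end{equation}
Then for some $c,\delta\in F$,
\begin{equation}\label{fg}
f=\prod_{i=0}^{m-1}(X-\lambda c-i\delta),\qquad g=\prod_{j=0}^{n-1}(X-c-j\delta).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may assume that $m<n$. Denote the two products in (\ref{fg}) by $f_0,g_0$, and put $h_0=\prod_{\nu=1}^N(X-(1+\lambda)c-\nu\delta)$. The triple $f_0,g_0,h_0$ satisfies (\ref{ideal}) by (N1). Indeed, for $\delta\neq0$ the polynomial vanishes on the grid of roots, and for $\delta=0$ we use $E(m-1,n-1)=0$. So
$$
(x-\lambda y)h_0(x+y)=f_0(x)U+g_0(y)V,\qquad\deg U\leq n-2,\quad\deg V\leq m-2.
$$
The roots of $g_0$ have mean $c+(n-1)\delta/2$ and variance $(n^2-1)\delta^2/12$. Hence we can choose $c,\delta$ so that $\deg(g-g_0)\leq n-3$.

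Assume that $(f,g)\neq(f_0,g_0)$. Let $\alpha,\beta,\kappa$ be the coefficients of $X^{m-j}$, $X^{n-j}$, $X^{N-j}$ in $f-f_0$, $g-g_0$, $h-h_0$ respectively, where $j$ is minimal such that they are not all zero. Then $1\leq j\leq n$. The polynomial
$$
(x-\lambda y)(h-h_0)(x+y)-(f-f_0)(x)U-(g-g_0)(y)V
$$
lies in $(f(x),g(y))$ and has degree at most $N+1-j$. The parts $U^*,V^*$ of $U,V$ of degrees $n-2,m-2$ are determined by $(x-\lambda y)(x+y)^N=x^mU^*+y^nV^*$. So (N2) gives
$$
\kappa E(a,b)=\alpha E(a+j,b)+\beta E(a,b+j)
$$
whenever $0\leq a<m$, $0\leq b<n$ and $a+b=N+1-j$.

Write $a=m-1-i$ and $b=n-1-j+i$. Since $1+\lambda=(N+1)/(n-1)\neq0$, we may put $\kappa'=\kappa(N-j)!/(N!(1+\lambda))$. Then
\begin{equation}\label{star}
\kappa'(\lambda(j-i)-i)=\alpha(j-i)\frac{(m-1-i)!}{(m-1-i+j)!}-\beta i\frac{(n-1-j+i)!}{(n-1+i)!}
\end{equation}
for $\max\{0,j-n+1\}\leq i\leq\min\{j,m-1\}$. We show that $\alpha=\beta=\kappa'=0$, which is a contradiction.

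If $j\leq2$, then $\beta=0$ by the choice of $c,\delta$. Taking $i=j$ and then $i=0$ gives $\kappa'=\alpha=0$.

If $3\leq j\leq n-1$, the equations with $i=0,1$ give
$$
\alpha\frac{(m-1)!}{(m-1+j)!}=\lambda\kappa',\qquad
\beta\frac{(n-j)!}{n!}=\bigg(1+\frac{j(j-1)}{n-1}\bigg)\kappa'.
$$
Substituting these into the equation with $i=2$, we get
$$
0=\kappa'\frac{j(j-2)}{n-1}\bigg(\frac{2m+j-3}{m-2}-\frac{2(n-j)}{n+1}\bigg)
=\kappa'\frac{j(j-2)(j+1)(2m+n-3)}{(n-1)(m-2)(n+1)}.
$$
As $2m+n-3\leq2N<q$, it follows that $\kappa'=0$, and then $\alpha=\beta=0$.

If $j=n$, then $\alpha=0$, and (\ref{star}) reads
$$
\kappa'(\lambda(n-i)-i)=-\frac{\beta\,i!}{(n-1+i)!}\qquad(1\leq i\leq m-1).
$$
In particular $\kappa'(m-2)=-\beta/n!$. For $m=3$, the equation with $i=2$ now gives $4n\kappa'=0$. For $m\geq4$, the second difference at $i=1,2,3$ gives $\beta n(n-1)/(n+2)!=0$. In both cases $\beta=\kappa'=0$.
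\end{proof}

We turn to the theorem. Put $C=A\rp B$. In case (i) we have $C\subseteq\{ad^\nu a:1\leq\nu\leq N\}$, and in case (ii) clearly $|C|\leq N$. So (\ref{BW}) gives $|C|=N$ in both cases.

Conversely, suppose that $|C|=N<p$. Then $|G|$ is odd. If $A=B$, the results of \cite{DP17,Ka05} quoted in the introduction show that the elements of $A$ commute, and that (i) holds when $m\geq5$. For $m=4$, two disjoint pairs must have the same product. So (ii) holds when $m\leq4$. We assume from now on that $A\neq B$.

Choose a subgroup $H$ of least order such that $A\cup B\subseteq Ht$ for some $t$ normalizing $H$, and apply Lemma \ref{Lfield}. By minimality, $\phi$ is not constant on $A\cup B$. Put $S=\phi(A)$ and $T=\phi(B)$. Let $A_c,B_c$ be the sets of elements of $A,B$ with label $c$, and let $W(z)$ count the elements of $C$ with label $z$.

Passing to $(B^{-1},A^{-1})$ preserves both (i) and the division into cosets of $\ker\chi$. So we may assume that $|S|\leq|T|$, and that $\max|A_c|\geq\max|B_c|$ if $|S|=|T|$. Then $|T|\geq2$, since otherwise $A\cap B=\emptyset$ and (\ref{CD}) would give $|C|>N$.

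\medskip
First we show that $\phi$ is injective on $A$, using a count from \cite[Section 2]{DP17}. Suppose that $\mu=\max|A_c|\geq2$, and take any $c_1$ with $|A_{c_1}|=\mu$. Then $|S|+|T|-1\leq N+1\leq q$. By (\ref{CD}) in $(F,+)$, every $J\subseteq S\setminus\{c_1\}$ satisfies
$$
|(J+\gamma T)\setminus(c_1+\gamma T)|\geq|J|.
$$
By Hall's theorem, we can assign to each $c\in S\setminus\{c_1\}$ an element $c'\in T$ so that the labels $c+\gamma c'$ are distinct and lie outside $c_1+\gamma T$.

For $b\in T$ we have $W(c_1+\gamma b)\geq\mu+|B_b|-1$ by (\ref{CD}), unless $b=c_1$. In that case (\ref{BW}) gives a bound smaller by $2$. Moreover $W(c+\gamma c')\geq|A_c|$, unless $c'=c$ and $B_c\subseteq A_c$. In that case $W(c+\gamma c')\geq|A_c|-1$. Adding up,
$$
N\geq N+(|T|-1)(\mu-1)-(|S|-1).
$$
Hence $\mu=2$, $|S|=|T|$, and all the exceptional cases occur with equality. Thus $S=T$, $B_c\subseteq A_c$ for $c\neq c_1$, and $|A_{c_1}\rp B_{c_1}|\leq|B_{c_1}|-1$. The last inequality forces $A_{c_1}\subseteq B_{c_1}$, and so $A_{c_1}=B_{c_1}$ by our normalization. Since $c_1$ was any label with $|A_{c_1}|=2$, we obtain $A=B$, a contradiction.

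\medskip
Next we show that the labels form progressions. Put $\lambda=\gamma^{-1}$ and
$$
f=\prod_{a\in A}(X-\phi(a)),\quad g=\prod_{b\in B}(X-\gamma\phi(b)),\quad h=\prod_{w\in C}(X-\phi(w)).
$$
For $c\in S$ and $c'\in T$, the polynomial $(x-\lambda y)h(x+y)$ vanishes at $(c,\gamma c')$ to order at least $|B_{c'}|$. Indeed, $W(c+\gamma c')\geq|B_{c'}|$ if $c\neq c'$. If $c=c'$, this bound drops by at most $1$, and $x-\lambda y$ vanishes at the point. As $f$ has simple roots, (N1) gives (\ref{ideal}). By (N2), $E(m-1,n-1)=0$, that is,
$$
\lambda=(m-1)/(n-1)\in\F_q.
$$

If $\gamma\neq1$, then $m\neq n$. The order of $\gamma$ is odd, is at least $p$, and divides $q-1$. Hence $q\geq2p+1>2N$, and Lemma \ref{Linv} gives (\ref{fg}) over the algebraic closure of $F$. Here $\delta\neq0$, since $f$ has simple roots.

If $\gamma=1$, then $m=n$. Since $|T|\geq|S|=m$, the map $\phi$ is injective on $B$ as well. We have $S\dotplus T\subseteq\phi(C)$, so (\ref{DP}) in $(F,+)$ forces $S=T$. Then (\ref{BW}) gives $S\dotplus S=\phi(C)$, a set of size $2m-3$. As $A\neq B$, some $c_0\in S$ has $A_{c_0}\neq B_{c_0}$, whence $2c_0\in S\dotplus S$. We claim that $S$ is a progression. This is now clear for $m=3$, and it follows from \cite{Ka05} for $m\geq5$. For $m=4$ we have $S=c_0+\{0,u,v,u+v\}$, and $2c_0\in S\dotplus S$ gives $v=-2u$ or $u=-2v$. So the claim holds, and (\ref{fg}) is again true with $\delta\neq0$. Also $q>N+1$, because $N+1$ is even.

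\medskip
It remains to lift the progressions to $G$. In both cases $q>N+1$, and we can write $A=\{a_0,\ldots,a_{m-1}\}$ and $B=\{b_0,\ldots,b_{n-1}\}$ with
$$
\phi(a_i)=\lambda c+i\delta,\qquad\gamma\phi(b_j)=c+j\delta.
$$
The label of $a_ib_j$ is $(1+\lambda)c+(i+j)\delta$, and $a_i=b_j$ is possible only if $i=\lambda j$ in $F$. As $\lambda\neq-1$, the equalities $a_{i+1}=b_j$ and $a_i=b_{j+1}$ cannot both hold. Hence each of the $N$ labels with $1\leq i+j\leq N$ occurs in $C$. Since $|C|=N$, each occurs exactly once and no other label occurs. In particular $a_0=b_0$ and $a_{m-1}=b_{n-1}$.

Form a bipartite graph by joining $i\in[0,m-2]$ to $j\in[0,n-2]$ whenever $a_{i+1}\neq b_j$ and $a_i\neq b_{j+1}$. Along an edge we have $a_{i+1}b_j=a_ib_{j+1}$, that is,
$$
a_i^{-1}a_{i+1}=b_{j+1}b_j^{-1}.
$$
So (i) follows once the graph is shown to be connected.

Put $e=|A\cap B|-2$. The two common endpoints remove no edge from the complete bipartite graph. Each of the other $e$ common elements removes two disjoint edges. Since $e\leq\min\{m,n\}-2$, no vertex is isolated. If the graph were disconnected, there would therefore be positive integers with $u_1+u_2=m-1$ and $v_1+v_2=n-1$ such that at least
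$$
u_1v_2+u_2v_1\geq m+n-4
$$
edges are missing. But $2e<m+n-4$, because $A\neq B$. Hence the graph is connected, and the proof is complete. \qed

\end{document}
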